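\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmAA}{Theorem 1$'$}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Vfl}{\mathcal V_{\mathrm{flag}}}
\newcommand{\CGS}{C_{\mathrm{GS}}}
\newcommand{\GZip}{G\text{-}\mathtt{Zip}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A short proof of the Griffiths--Schmid conditions\\ for automorphic forms}
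\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldring and Koskivirta showed that the weights of complex automorphic forms on
a Hodge-type Shimura variety lie in the Griffiths--Schmid cone. We deduce this
from the maximum principle on the unit disc, with no use of integral models. We
also obtain their axiomatic version, for schemes over the stack of $G$-zips,
from a single intersection inequality, which applies to saturated cones as well.
The same method shortens the proofs of their results in signature $(n-1,1)$ at a
split prime.
\end{abstract}

\section*{Introduction}

This paper gives simpler proofs of the vanishing theorems of Goldring--Koskivirta
\cite{GK}. Fix a Shimura datum $(\mathbf G,\mathbf X)$ of Hodge type, a neat level
$K$, and a smooth toroidal compactification $\Sh_K^\Sigma$ of the complex Shimura
variety $\Sh_K$. The Hodge cocharacter $\mu$ determines a parabolic subgroup
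$\mathbf P=\mathbf P_-(\mu)$, whose Levi factor $\mathbf L$ is the centralizer of
$\mu$. Take a Borel pair $\mathbf T\subset\mathbf B\subset\mathbf P$ with
$\mathbf T\subset \mathbf L$. As in \cite{GK}, the set $\Phi_+$ of positive roots
consists of the roots which do \emph{not} occur in $\mathbf B$. We write $\Delta$
for the simple roots, and $\Phi_{\mathbf L,+}$, $I$ for the positive and simple
roots of $\mathbf L$. A character $\lambda\in X^*(\mathbf T)$ gives the
$\mathbf P$-module
\[
V_I(\lambda)=\{v\colon \mathbf P\to\mathbb A^1\mid
v(xb)=\lambda(b)^{-1}v(x)\text{ for all }b\in\mathbf B\},
\]
and hence a vector bundle $\Vcal_I(\lambda)$ on $\Sh_K$. Its canonical extension
to $\Sh_K^\Sigma$ is denoted by the same symbol. The Griffiths--Schmid cone is
\[
\CGS=\{\lambda\mid \langle\lambda,\alpha^\vee\rangle\ge0\text{ for }\alpha\in I,
\quad\langle\lambda,\alpha^\vee\rangle\le0\text{ for }
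\alpha\in\Phi_+\setminus\Phi_{\mathbf L,+}\}.
\]
The main theorem of \cite{GK} reads as follows.

\begin{thmA}
If $\lambda\notin\CGS$, then $H^0(\Sh_K^\Sigma,\Vcal_I(\lambda))=0$.
\end{thmA}

In \cite{GK} it is stated on $\Sh_K$, under the standing assumption that the
Koecher principle holds, in which case the two spaces of sections agree. Some
condition at infinity is necessary, as the inverse of the discriminant on the
modular curve shows.

The proof in \cite{GK} reduces a form modulo all large primes. It relies on
integral models, on their compactifications, and on the smoothness and
surjectivity of their maps to the stack of $G$-zips. It then follows the
vanishing of the form down the flag strata, and ends with a study of the strata
of length one. Our proof, given in Section~\ref{sec-C}, needs none of this. If
$\lambda$ is positive on a noncompact positive coroot, a \emph{bounded} form of
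weight $\lambda$ restricts to a holomorphic function on a disc which tends to
zero at the boundary, so it vanishes. For an arbitrary form $f$, we apply this to
$f^mc$, where $c$ is a fixed cusp form, and let $m$ tend to infinity. The only
inputs on Shimura varieties are two basic properties of canonical extensions due
to Mumford, and for compact quotients even these are not needed.

The disc argument adapts the classical proof that there are no modular forms of
negative weight. For compact quotients it is an elementary form of the curvature
method of Griffiths--Schmid \cite{GS}. In the noncompact case, related vanishing
theorems are due to Freitag \cite{Fr} for Siegel modular forms and to Lan
\cite{Lan} for coherent cohomology. The statement of Theorem~1 is described in
\cite{GK} as apparently known to experts, and a proof by Lie algebra cohomology
is suggested there as a possibility.

Goldring--Koskivirta also prove an axiomatic version \cite[Theorem 2.6.4]{GK}, in
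which no uniformization is available. It concerns a projective scheme $X$ over a
localized ring of integers, whose reductions map smoothly onto stacks of $G$-zips
(Assumption~\ref{ass-R}). For a field $F$, let $C_X(F)$ be the set of $\lambda$
with $H^0(X_F,\Vcal_I(\lambda))\ne0$. The saturation $\langle C\rangle$ of a cone
$C$ is the set of characters with a positive multiple in $C$.

\begin{thmAA}
Let $X$ satisfy Assumption~\ref{ass-R}. For all sufficiently large $p_0$,
\[
C_X(\CC)\ \subset\ \bigcap_{p\ge p_0}\langle C_X(\overline\FF_p)\rangle\
\subset\ \CGS .
\]
\end{thmAA}

The second inclusion was left open in \cite[\S2.6]{GK}, where it is obtained
without the saturation. Our proof (Section~\ref{sec-p}) is independent of
Section~\ref{sec-C}, and it never asks on which strata a form vanishes. We
intersect the divisor of the form with a power of a nef class. Chevalley's
formula computes this nonnegative number, and after rescaling it tends to an
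intersection number on $G/B$ as $p\to\infty$. This is an asymptotic form of the
proportionality theorem of Wedhorn--Ziegler \cite{WZ}, which we do not need to
invoke. The use of Chevalley's formula on flag spaces goes back to Ekedahl--van
der Geer \cite{EvdG} and Goldring--Koskivirta \cite{GK19}. The idea of deriving
nefness from strata Hasse invariants is due to
Brunebarbe--Goldring--Koskivirta--Stroh; see \cite{Al} and \cite{Ya}.

Finally, we treat the two results of \cite{GK} at a fixed prime. Take
$G=\GL_{n,\FF_q}$ with $\mu$ of signature $(n-1,1)$, and let $X$ satisfy
Assumption~\ref{ass-k}. The main example is the compactified special fiber of a
unitary Shimura variety at a split prime $p=q$ of good reduction.

\begin{thmB}
If $\lambda=(k_1,\dots,k_n)$ and $H^0(X,\Vcal_I(\lambda))\ne0$, then
\[
\sum_{i=1}^{n-1}c_i(k_i-k_n)\le0\qquad\text{for all }c_1,\dots,c_{n-1}\in[1/q,1].
\]
\end{thmB}

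The choice $(c_i)=(1,\dots,1,1/q,\dots,1/q)$ gives \cite[Theorem 2]{GK}. As in
that paper, we derive it from a statement on the strata $Y_w$ of the flag space.
Put $z=w_{0,I}w_0$, where $w_0$ and $w_{0,I}$ are the longest elements of the
Weyl groups of $G$ and of the Levi subgroup. The stratum $Y_w$ is
\emph{Hasse-regular} if the weight of every nonzero section on $\overline Y_w$
has a positive multiple which is the weight of a nonzero section pulled back from
$[B\backslash\overline{BwB}/B]$.

\begin{thmC}
In this setting, $Y_w$ is Hasse-regular for every $w\le z$.
\end{thmC}

In Section~\ref{sec-U}, one telescoping identity replaces the intersection cones
and the case analysis of \cite[\S4.4]{GK}. Theorem~2 then follows by taking the
leading term of a form along $\overline Y_z$, so that the auxiliary path in the
Bruhat order of \cite[\S4.2]{GK} is not needed.

\section{Automorphic forms in characteristic zero}\label{sec-C}

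\subsection{Forms as functions on the group}

We work on one connected component $\Gamma\backslash\mathcal D$ of $\Sh_K$. Here
$\mathcal D=G^+/K_\infty$, where $G^+$ is the identity component of
$\mathbf G^{\mathrm{der}}(\RR)$. After passing to a finite cover, we may assume
$\Gamma\subset G^+$. We take $\mu$ to be the cocharacter of the base point, and
$\mathbf T$ to contain a maximal torus of $K_\infty$. Recall the following
structure theory \cite[Ch.~VIII, \S7]{He}. The Borel embedding identifies
$\mathcal D$ with an open subset of $\mathbf G(\CC)/\mathbf P(\CC)$. Its preimage
in $\mathbf G(\CC)$ is the connected open set
\[
\Omega=G^+\mathbf P(\CC)=G^+\mathbf B(\CC),
\]
where the second equality holds because $K_\infty$ is transitive on
$\mathbf P/\mathbf B$. Each $\alpha\in\Phi_+\setminus\Phi_{\mathbf L,+}$ is a
noncompact root. Thus there is a homomorphism
$\iota_\alpha\colon\SL_2(\CC)\to\mathbf G(\CC)$ which sends $\diag(t,t^{-1})$ to
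$\alpha^\vee(t)$, lower triangular matrices into $\mathbf B$, and $\SU(1,1)$ into
$G^+$.

We say that a holomorphic function $\phi\colon\Omega\to\CC$ has \emph{weight}
$\lambda$ if $\phi(gb)=\lambda(b)^{-1}\phi(g)$ for all $b\in\mathbf B(\CC)$. A
section $f$ of $\Vcal_I(\lambda)$ lifts to a holomorphic map
$F\colon\Omega\to V_I(\lambda)$ with $F(gx)=x^{-1}F(g)$ for
$x\in\mathbf P(\CC)$. Set $\phi_f(g)=F(g)(1)$. Then $\phi_f(gx)=F(g)(x)$, so
$\phi_f$ has weight $\lambda$, and it is nonzero if $f$ is. A
$K_\infty$-invariant hermitian norm on $V_I(\lambda)$ defines the Petersson norm
$\|f\|(\Gamma gK_\infty)=\|F(g)\|$, for $g\in G^+$. After scaling it, we have
\begin{equation}\label{eq-norm}
|\phi_f(g)|\le\|f\|(\Gamma gK_\infty),\qquad g\in G^+ .
\end{equation}

\subsection{Bounded forms}

\begin{lemma}\label{lem-disc}
Let $\phi\ne0$ have weight $\lambda$ and be bounded on $G^+$. Then
$\langle\lambda,\alpha^\vee\rangle\le0$ for all
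$\alpha\in\Phi_+\setminus\Phi_{\mathbf L,+}$.
\end{lemma}

\begin{proof}
Since $\Omega=G^+\mathbf B(\CC)$, there is $g\in G^+$ with $\phi(g)\ne0$. For
$|\tau|<1$ put $s=(1-|\tau|^2)^{1/2}$ and
\[
g_\tau=\frac1s\begin{pmatrix}1&\tau\\ \bar\tau&1\end{pmatrix}
=\begin{pmatrix}1&\tau\\0&1\end{pmatrix}
\begin{pmatrix}s&0\\ \bar\tau/s&1/s\end{pmatrix}\in\SU(1,1).
\]
This factorization shows that
$u(\tau)=\phi\bigl(g\,\iota_\alpha
\bigl(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\bigr)\bigr)$
is defined and holomorphic on the unit disc, and that
\[
u(\tau)=s^{\langle\lambda,\alpha^\vee\rangle}\,\phi(g\,\iota_\alpha(g_\tau)).
\]
The last factor is bounded. If $\langle\lambda,\alpha^\vee\rangle>0$, then
$u(\tau)\to0$ as $|\tau|\to1$, so $u=0$ by the maximum principle. This
contradicts $u(0)=\phi(g)\ne0$.
\end{proof}

\subsection{Proof of Theorem 1}

We use the following results of Mumford
\cite[Theorem 3.1 and Proposition 3.4]{Mu}.
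\begin{enumerate}
\item[(M1)] Let $f$ be a section of the canonical extension of an automorphic
bundle. Near a boundary point at which the boundary has local equation $t=0$, one
has $\|f\|=O\bigl(\bigl|\log|t|\bigr|^a\bigr)$ for some $a$.
\item[(M2)] The canonical extension of the canonical bundle of
$\Gamma\backslash\mathcal D$ is the pullback of an ample line bundle on the
Baily--Borel compactification.
\end{enumerate}

Let $f$ be a section of $\Vcal_I(\lambda)$ on $\Sh_K^\Sigma$ which is nonzero on
$\Gamma\backslash\mathcal D$. Since $V_I(\lambda)\ne0$, we have
$\langle\lambda,\alpha^\vee\rangle\ge0$ for $\alpha\in I$. By (M2), some power of
the extended canonical bundle has a nonzero section $c$ which vanishes on the
boundary. Let $\kappa$ be its weight. (If there is no boundary, one can take
$c=1$.)

Near a boundary point, $c$ is divisible by $t$. Hence (M1) gives
$\|f\|^m\|c\|=O\bigl(|t|\,\bigl|\log|t|\bigr|^{a_m}\bigr)$ for every $m\ge1$ and
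suitable $a_m$. By compactness, $\|f\|^m\|c\|$ is bounded on
$\Gamma\backslash\mathcal D$. By \eqref{eq-norm}, the function $\phi_f^m\phi_c$
is bounded on $G^+$. It has weight $m\lambda+\kappa$, and it is nonzero because
$\Omega$ is connected. Lemma~\ref{lem-disc} gives
\[
m\langle\lambda,\alpha^\vee\rangle+\langle\kappa,\alpha^\vee\rangle\le0
\qquad\text{for all }m\ge1\text{ and }\alpha\in\Phi_+\setminus\Phi_{\mathbf L,+}.
\]
Dividing by $m$ and letting $m\to\infty$, we find $\lambda\in\CGS$. \qed

\section{Weight cones in characteristic $p$}\label{sec-p}

\subsection{Zips and flags}

We recall the constructions of \cite{PWZ} and \cite{GK19}. Only split groups will
be needed. Let $k=\overline\FF_q$, and let $G$ be a connected reductive
$\FF_q$-group with a split maximal torus $T$, Weyl group $W$, and a cocharacter
$\mu$ of $T$. Let $P=P_-(\mu)$ and $Q=P_+(\mu)$, with common Levi factor $L$, and
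let $T\subset B\subset P$ be a Borel subgroup. Write $\varphi$ for the
$q$-Frobenius, and $x\mapsto\bar x$ for the projections of $P$ and $Q$ to $L$.
The group
\[
E=\{(x,y)\in P\times Q\mid\varphi(\bar x)=\bar y\}
\]
acts on $G$ by $g\mapsto xgy^{-1}$, and $\GZip^\mu=[E\backslash G_k]$. The
$P$-module $V_I(\lambda)$ defines a bundle $\Vcal_I(\lambda)$ on this stack
through the first projection $E\to P$.

\begin{assumption}\label{ass-k}
$X$ is a projective $k$-scheme with a smooth morphism $X\to\GZip^\mu$ which is
surjective on every connected component of $X$.
\end{assumption}

Put $E'=E\cap(B\times G)$. The flag space
$Y=X\times_{\GZip^\mu}[E'\backslash G_k]$ is a $P/B$-bundle over $X$, and it is
smooth and projective. The character $(x,y)\mapsto\lambda(x)$ of $E'$ defines a
line bundle $\Vfl(\lambda)$ on $Y$, and by the definition of $V_I(\lambda)$,
\[
H^0(X,\Vcal_I(\lambda))=H^0(Y,\Vfl(\lambda)).
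\]
An $E'$-stable subvariety of $G$ determines a subscheme of $Y$. A function on the
subvariety with $f(xgy^{-1})=\lambda(x)f(g)$ gives a section of $\Vfl(\lambda)$
on that subscheme, said to be of weight $\lambda$. We write
$[\lambda]=c_1(\Vfl(\lambda))$ and extend this notation $\QQ$-linearly.

The element $z=w_{0,I}w_0$ maps $\Phi_+$ onto
$\Phi_{L,+}\cup-(\Phi_+\setminus\Phi_{L,+})$. Therefore
\begin{equation}\label{eq-GS}
\lambda\in\CGS\iff z^{-1}\lambda\text{ is dominant}.
\end{equation}
For the same reason, $(x,y)\mapsto(x,z^{-1}yz)$ maps $E'$ into $B\times B$, and
$g\mapsto gz$ is equivariant for this homomorphism. We obtain a smooth map
$Y\to[B\backslash G/B]$, surjective on each connected component. The stratum
$Y_w$ is the preimage of $BwB$. Its closure $\overline Y_w$ is the preimage of
$\overline{BwB}$, and is normal because Schubert varieties are normal \cite{RR}.
The closed stratum $Y_e$ has pure codimension $N=\dim G/B$ and meets every
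component of $Y$.

\subsection{Intersection numbers on the flag space}

We use two classical results. The first is Kleiman's theorem
\cite[Ch.~III, \S2]{Kl}: on a projective scheme, a product of $r$ nef divisor
classes has nonnegative degree on every effective $r$-cycle.

The second is Chevalley's formula (\cite[\S4.4]{De}; see
\cite[Theorem 2.2.1]{GK19} for this form). Let $E_w$ be the set of
$\alpha\in\Phi_+$ with $\ell(ws_\alpha)=\ell(w)-1$. For $\chi\in X^*(T)$, the
function $b_1\dot wb_2^{-1}\mapsto(w\chi)(b_1)^{-1}\chi(b_2)$ on $BwB$ has divisor
\begin{equation}\label{eq-Ch}
\sum_{\alpha\in E_w}\langle\chi,\alpha^\vee\rangle\,[\overline{Bws_\alpha B}]
\end{equation}
on $\overline{BwB}$. This function is a rational section of the line bundle
$\mathcal L(\chi)=G\times^B\chi$ on the Schubert variety of $w$. Its pullback to
$Y_w$ is a nowhere vanishing section of weight
\[
h_w(\chi)=qz\chi-w\chi .
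\]
For rational $0\le t<1$, put $u_{w,t}=(1-tz^{-1}w)^{-1}$, acting on $X^*(T)_\QQ$.
The inverse exists because $z^{-1}w$ has finite order. We have
$h_w^{-1}(z\chi)=q^{-1}u_{w,1/q}(\chi)$.

\begin{lemma}\label{lem-Ch}
Let $\chi\in X^*(T)_\QQ$.
\begin{enumerate}
\item[\rm(1)] In the rational Chow group of $Y$,
\[
[z\chi]\cdot[\overline Y_w]=q^{-1}\sum_{\alpha\in E_w}
\langle u_{w,1/q}(\chi),\alpha^\vee\rangle\,[\overline Y_{ws_\alpha}].
\]
\item[\rm(2)] If $u_{w,1/q}(\chi)$ is dominant for all $w\in W$, then $[z\chi]$
is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
After scaling $\chi$, all the $h_w^{-1}(z\chi)$ are integral. Chevalley's function
for $h_w^{-1}(z\chi)$ gives a rational section of weight $z\chi$ on
$\overline Y_w$. Smooth pullback preserves the multiplicities in \eqref{eq-Ch},
which proves (1). Under the hypothesis of (2), this section is regular on
$\overline Y_w$, and it has no zero on $Y_w$. An integral curve in $Y$ has its
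generic point in some $Y_w$, so $[z\chi]$ has nonnegative degree on it.
\end{proof}

Define a multilinear form on $X^*(T)_\QQ$ by
\[
\Pi_t(\chi_1,\dots,\chi_N)=\sum\ \prod_{i=1}^N
\langle u_{v_{i-1},t}(\chi_i),\alpha_i^\vee\rangle ,
\]
where the sum runs over the chains $w_0=v_0>v_1>\dots>v_N=e$ with
$v_i=v_{i-1}s_{\alpha_i}$ and $\alpha_i\in E_{v_{i-1}}$. It depends only on $t$,
$z$ and the based root datum, and it is continuous in $t$. Applying
Lemma~\ref{lem-Ch}(1) $N$ times gives
\begin{equation}\label{eq-Y}
[z\chi_1]\cdots[z\chi_N]\cdot[Y]=q^{-N}\,\Pi_{1/q}(\chi_1,\dots,\chi_N)\,[Y_e].
\end{equation}
Since $u_{w,0}=1$, applying \eqref{eq-Ch} $N$ times on $G/B$ gives
\begin{equation}\label{eq-GB}
\mathcal L(\chi_1)\cdots\mathcal L(\chi_N)\cdot[G/B]=\Pi_0(\chi_1,\dots,\chi_N).
\end{equation}

\subsection{Varying the prime}

Let $R$ be the ring of integers of a number field with finitely many primes
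inverted. Let $\mathcal G$ be a connected reductive group over
$\ZZ[1/M]\subset R$, and $\mu$ a cocharacter of $\mathcal G_R$. The following is
the setting of \cite[\S1.2.1]{GK}.

\begin{assumption}\label{ass-R}
$X$ is a projective $R$-scheme with vector bundles $\Vcal_I(\lambda)$. For all
large $p$, the fiber $X_p=X\otimes_R\overline\FF_p$ has a smooth morphism to the
stack of $\mathcal G_{\FF_p}$-zips of type $\mu$. This morphism is surjective on
every connected component, and $\Vcal_I(\lambda)|_{X_p}$ is the pullback of the
bundle of the same name on the stack.
\end{assumption}

\begin{proof}[Proof of Theorem 1$'$]
The scheme $X$ is flat over $R$ away from finitely many primes, so the first
inclusion follows from upper semicontinuity.

For the second, enlarge $R$ so that $\mathcal G_R$ has a split maximal torus
through which $\mu$ factors. Infinitely many primes $p$ split completely in $R$.
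For these, the previous subsections apply to $X_p$, with $q=p$ and with a based
root datum independent of $p$. Let $\lambda=z\chi$ lie in
$\langle C_X(\overline\FF_p)\rangle$ for all $p\ge p_0$. By \eqref{eq-GS}, we must
show that $\chi$ is dominant. We may assume $N\ge1$.

Fix a strictly dominant $\eta\in X^*(T)_\QQ$, and let $p$ be a large split prime.
Then all the $u_{w,1/p}(\eta)$ are dominant, so $[z\eta]$ is nef. Let $Y$ be a
component of the flag space of $X_p$ on which a positive multiple of $[\lambda]$
is effective. Let $H$ be ample on $Y$, and put $d=\dim Y-N$. By Kleiman's theorem
and \eqref{eq-Y},
\[
0\le[\lambda]\cdot[z\eta]^{N-1}\cdot H^d\cdot[Y]
=p^{-N}\,\Pi_{1/p}(\chi,\eta,\dots,\eta)\,\bigl(H^d\cdot[Y_e]\bigr).
\]
The last factor is positive, so $\Pi_{1/p}(\chi,\eta,\dots,\eta)\ge0$. Letting
$p\to\infty$ and using \eqref{eq-GB}, we get
\[
\mathcal L(\chi)\cdot\mathcal L(\eta)^{N-1}\cdot[G/B]\ge0 .
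\]
By continuity, this holds for every dominant $\eta$. Given $\beta\in\Delta$, let
$P_\beta\supset B$ be the corresponding minimal parabolic, and choose $\eta$ so
that $\mathcal L(\eta)$ is the pullback of an ample bundle on $G/P_\beta$. Then
$\mathcal L(\eta)^{N-1}$ is numerically a positive multiple of a fiber of the
$\mathbb P^1$-bundle $G/B\to G/P_\beta$. The degree of $\mathcal L(\chi)$ on this
fiber is $\langle\chi,\beta^\vee\rangle$, which is therefore nonnegative.
\end{proof}

\section{Signature $(n-1,1)$ at a fixed prime}\label{sec-U}

Let $G=\GL_{n,\FF_q}$ with $n\ge2$, let $\mu(t)=\diag(t,\dots,t,1)$, and let $B$
be the lower triangular Borel subgroup. We write $e_1,\dots,e_n$ for the standard
basis of $X^*(T)$. Let $X$ satisfy Assumption~\ref{ass-k}; we may take it to be
connected.

The passage to Shimura varieties is the same as in \cite{GK}. The compactified
special fiber has a map to the stack of zips \cite{Zh,GK19}, which is smooth
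\cite{An} and meets the closed stratum on each component \cite{WZ}, so that
Assumption~\ref{ass-k} holds. The similitude factor $\mathbb G_m$ can be ignored,
since its coordinate trivializes the $(q-1)$-th power of the corresponding line
bundle.

\subsection{Equations of the strata}\label{sec-eq}

Let $A=(g_{ij})_{i,j\le n-1}$ be the upper left block of $g\in G$. An element
$(x,y)\in E$ acts on it by $A\mapsto aA\varphi(a)^{-1}$, where $a$ is the upper
left block of $x$. Thus a point of $X$ determines a vector space of dimension
$n-1$ with a semilinear endomorphism $v\mapsto A\varphi(v)$. The fiber of $Y$
over this point is the variety of complete flags in that space.

We have $z=s_{n-1}\cdots s_1$ with $s_i=(i\ \ i+1)$, so $ze_i=e_{i-1}$ with indices
modulo $n$. The matrix $gz$ is obtained by moving the last column of $g$ to the
front. The elements $w\le z$ are the subwords $z_J$, indexed by
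$J\subset\{1,\dots,n-1\}$. The closure of $Bz_JB$ consists of the invertible
matrices which vanish above the superdiagonal and at the positions $(i,i+1)$ with
$i\notin J$. Indeed, this set is closed, irreducible and $B\times B$-stable, has
dimension $\dim B+|J|$, and contains $z_J$.

It follows that $Z=\overline Y_z$ is the locus where $A$ is lower triangular,
that is, where the flag is stable. Inside $Z$, the subscheme
$Z_J=\overline Y_{z_J}$ is defined by $g_{ii}=0$ for $i\le n-1$, $i\notin J$.
Each $Z_J$ is smooth, and $Z_\emptyset=Y_e$. Put $J^c=\{1,\dots,n\}\setminus J$
and
\[
\delta_j=(1-q)e_j,\qquad \nu_i=(qz-1)(e_1+\dots+e_i).
\]
The $\nu_i$, for $1\le i\le n$, form a basis of $\QQ^n$. The following sections on
$Z_J$ are $B\times B$-eigenfunctions of $gz$, so they are pulled back from
$[B\backslash\overline{Bz_JB}/B]$.
\begin{enumerate}
\item[(a)] For $j\in J$, the entry $g_{jj}$ has weight $\delta_j$ and divisor
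$Z_{J\setminus\{j\}}$.
\item[(b)] For $i\in J^c$, the matrix $gz$ is block triangular with a first block
of size $i$. The determinant of this block is nowhere zero and has weight
$-\nu_i$. In particular, $[\nu_i]$ is trivial on $Z_J$.
\end{enumerate}

\subsection{A family of nef classes}

\begin{lemma}\label{lem-key}
Modulo the span of $(\nu_i)_{i\in J^c}$, we have for each $j\in J$
\[
\nu_j\equiv\sum_{l\in J}m_{jl}\,\delta_l,\qquad
\text{with }m_{jl}\in\QQ_{\ge0}\text{ and }m_{jj}>0 .
\]
\end{lemma}

\begin{proof}
Read indices modulo $n$. Modulo $\nu_n$, we have
$\nu_i-\nu_{i-1}\equiv qe_{i-1}-e_i$ for every $i$. Hence
\[
(q^n-1)e_j=\sum_{r=0}^{n-1}q^r(qe_{j-r-1}-e_{j-r})
\equiv-(q^{n-1}-1)\nu_j+\sum_{r=1}^{n-1}(q^r-q^{r-1})\nu_{j-r}.
\]
In other words, $c\,\delta_j\equiv\nu_j-\sum_{r=1}^{n-1}t_r\nu_{j-r}$, where $c$
and the $t_r$ are positive and $\sum t_r=1$. Now discard the $\nu_i$ with
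$i\in J^c$. We get a relation $c\,\delta\equiv(1-S)\nu$ between column vectors
indexed by $J$. The matrix $S$ is nonnegative, and its row sums are less than $1$
because $n\in J^c$. So we can take $(m_{jl})=c(1-S)^{-1}=c(1+S+S^2+\cdots)$.
\end{proof}

\begin{lemma}\label{lem-nef}
Each $[\nu_j]$ is nef on $Z$. Moreover, there is $c_J>0$ such that every union
$V$ of connected components of $Z_J$ satisfies
\[
\prod_{j\in J}[\nu_j]\cdot[V]=c_J\,[V\cap Y_e].
\]
\end{lemma}

\begin{proof}
An integral curve in $Z$ has its generic point in some $Y_{z_J}$. On this curve,
$[\delta_l]$ has degree $\ge0$ for $l\in J$ by (a), and $[\nu_i]$ has degree $0$
for $i\in J^c$ by (b). Nefness now follows from Lemma~\ref{lem-key}.

For the formula, we use induction on $|J|$. Choose $j\in J$. Then
$[\nu_j]\cdot[V]=\sum_l m_{jl}[V\cap Z_{J\setminus\{l\}}]$. By (b), the remaining
factors kill all terms except the one with $l=j$. Thus
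$c_J=m_{jj}\,c_{J\setminus\{j\}}$ works.
\end{proof}

Since $Z_J$ may be disconnected, we need to know that these products are nonzero
on every component.

\begin{lemma}\label{lem-comp}
Every connected component of $Z_J$ meets $Y_e$.
\end{lemma}

\begin{proof}
First let $V$ be a component of $Z$. Its codimension in $Y$ is
$\binom{n-1}2=\dim P/B$, so $\dim V=\dim X$. At a general point of $V$, the matrix
$A$ is invertible. By Lang's theorem, a bijective semilinear endomorphism is the
standard Frobenius in some basis, so it has finitely many stable flags. Hence
$V\to X$ is generically finite, and thus surjective. Over the image of a point of
$Y_e$ the endomorphism is nilpotent, so the whole fiber of $Z$ lies in $Y_e$.
Therefore $V$ meets $Y_e$.

It remains to prove the following claim: if a component $V$ of $Z_J$ meets $Y_e$,
then so does every component of $V\cap Z_{J\setminus\{j\}}$, for all $j\in J$. We
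use induction on $|J|$, the case $|J|=1$ being trivial.

Let $|J|\ge2$. By Lemma~\ref{lem-key}, the nef class $\sum_{j\in J}[\nu_j]$ is
represented on $V$ by an effective $\QQ$-divisor $D$ with support
$\partial V=\bigcup_{j}(V\cap Z_{J\setminus\{j\}})$. By the same lemma, $D^2$ is a
positive combination of the nonempty cycles $V\cap Z_{J\setminus\{j,l\}}$, for
$j\ne l$. So $(D,D)>0$ for the pairing
$(D',D'')=D'\cdot D''\cdot H^{\dim V-2}$, where $H$ is ample. This forces
$\partial V$ to be connected. Otherwise, $D=D_1+D_2$ with $D_1,D_2$ nonzero,
effective and disjoint. Then $(D_1,D_2)=0$ and $(D_i,D_i)=(D,D_i)\ge0$, with, say,
$(D_1,D_1)>0$. The Hodge index theorem would put $D_2$ in the kernel of the
pairing, whereas $(D_2,H)>0$.

Some irreducible component $V'$ of $\partial V$ meets $Y_e$. Let $V''$ be another
component which meets $V'$. By smoothness, $V'\subset Z_{J\setminus\{j\}}$ and
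$V''\subset Z_{J\setminus\{l\}}$ with $j\ne l$. Then $V''$ contains a component of
$V'\cap Z_{J\setminus\{j,l\}}$, which meets $Y_e$ by induction. As $\partial V$ is
connected, the claim follows.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem 3]
Suppose that $\Vfl(\lambda)$ has a section on $Z_J$ which is nonzero on a
component $V$. Since the $\nu_i$ span $\QQ^n$, Lemma~\ref{lem-key} allows us to
write
\[
\lambda=\sum_{j\in J}a_j\delta_j+\sum_{i\in J^c}b_i\nu_i,\qquad a_j,b_i\in\QQ .
\]
Fix $j\in J$ and an ample class $H$, and put $d=\dim V-|J|$. By Kleiman's theorem,
(a), (b) and Lemma~\ref{lem-nef},
\[
0\le[\lambda]\cdot\prod_{l\in J\setminus\{j\}}[\nu_l]\cdot H^d\cdot[V]
=a_j\,c_{J\setminus\{j\}}\,\bigl(H^d\cdot[V\cap Y_e]\bigr).
\]
The last factor is positive by Lemma~\ref{lem-comp}, so $a_j\ge0$. Hence a
positive multiple of $\lambda$ is the weight of a product of nonnegative powers of
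the sections (a) and integer powers of the units (b).
\end{proof}

For $J=\{1,\dots,n-1\}$ we have $a_j=(k_n-k_j)/(q-1)$, because $\nu_n$ is a
multiple of $(1,\dots,1)$. Thus the weight $(k_1,\dots,k_n)$ of any nonzero
section on $Z$ satisfies
\begin{equation}\label{eq-Z}
k_j\le k_n\qquad\text{for }j=1,\dots,n-1 .
\end{equation}

\begin{proof}[Proof of Theorem 2]
Let $f\ne0$ be a section of $\Vfl(\lambda)$ on the integral scheme $Y$, and let
$r$ be its order of vanishing along $Z$. Its leading term is a nonzero section of
$\Vfl(\lambda)|_Z\otimes\Sym^r\mathcal N^\vee$, where $\mathcal N$ is the normal
bundle of $Z$. By Section~\ref{sec-eq}, $\mathcal N$ is attached to the
$E'$-module of square matrices of size $n-1$ modulo lower triangular ones. It is
therefore filtered by line bundles of weights $e_i-qe_j$, for $1\le i<j\le n-1$.
The leading term gives a nonzero section of some graded piece of the induced
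filtration. This is a section on $Z$ of weight
\[
\lambda'=\lambda-\sum_{i<j}r_{ij}(e_i-qe_j),\qquad r_{ij}\ge0 .
\]
Consider the linear form $\gamma(k_1,\dots,k_n)=\sum_{i<n}c_i(k_i-k_n)$. We have
$\gamma(\lambda')\le0$ by \eqref{eq-Z}, and $\gamma(e_i-qe_j)=c_i-qc_j\le0$. Hence
$\gamma(\lambda)\le0$.
\end{proof}

\end{document}
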